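\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^{mn-1}}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\Om}{\Omega}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of a.e. convergence]{A short proof of pointwise a.e. convergence for rough multilinear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grafakos, He, Honz\'ik, and Park proved $L^2\times\cdots\times L^2\to L^{2/m}$ maximal estimates, and hence almost everywhere convergence, for truncated rough $m$-linear singular integrals and for lacunary multipliers of limited decay. We give one elementary proof of both results in their full range. A single scale is handled by Young's convolution inequality. The scales are added by subtracting dyadic means from the inputs and summing by parts.
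\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Almost everywhere convergence of a family of operators is usually proved by bounding its maximal operator. For $m$-linear operators a natural first estimate to seek is $L^2\times\cdots\times L^2\to L^{2/m}$. It is harder than its linear counterpart, since a bounded symbol does not suffice and the target is not a Banach space when $m\ge3$. For rough singular integrals such estimates were obtained with wavelets, in \cite{GHH,GHS} for $m=2$ and in \cite{Initial} for all $m$. Grafakos, He, Honz\'ik, and Park \cite{GHHP} extended that method to maximal operators. The aim of this note is to prove their theorems by a much shorter route.

Throughout, $m\ge2$, $n\ge1$, $\vec f=(f_1,\dots,f_m)$, and $\vec y=(y_1,\dots,y_m)\in(\R^n)^m$. Given $\Om\in L^1(\Sp)$, put $K(\vec y\,)=\Om(\vec y/|\vec y\,|)\,|\vec y\,|^{-mn}$ and
\[
\LL^{(\epsilon)}_\Om\vec f\,(x)=\int_{|\vec y\,|\ge\epsilon}K(\vec y\,)\prod_{i=1}^m f_i(x-y_i)\,d\vec y,
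\qquad
\LL_\Om^*\vec f=\sup_{\epsilon>0}\big|\LL^{(\epsilon)}_\Om\vec f\,\big|.
\]

\begin{thm}[\cite{GHHP}]\label{conv1}
Let $\frac{2m}{m+1}<q\le\infty$, and let $\Om\in L^q(\Sp)$ have integral zero. If $f_1,\dots,f_m\in L^2(\R^n)$, then $\LL^{(\epsilon)}_\Om\vec f$ has a finite limit a.e.\ as $\epsilon\to0$.
\end{thm}

Behind it lies the following estimate, whose case $m=2$, $q=\infty$ is due to Buri\'ankov\'a and Honz\'ik \cite{BH}.

\begin{thm}[\cite{GHHP}]\label{max1}
Under the same hypotheses, for a.e.\ $x$ all the integrals $\LL^{(\epsilon)}_\Om\vec f\,(x)$ converge absolutely, and
\begin{equation}\label{main}
\big\|\LL_\Om^*\vec f\,\big\|_{L^{2/m}}\le C_{m,n,q}\|\Om\|_{L^q}\prod_{i=1}^m\|f_i\|_{L^2}.
\end{equation}
\end{thm}

The second family consists of the lacunary dilates of a multiplier $\sigma$. For $\nu\in\Z$ and Schwartz functions $f_i$, let
\[
S^\nu_\sigma\vec f\,(x)=\int_{\R^{mn}}\sigma(2^\nu\vec\xi\,)\prod_{i=1}^m\wh{f_i}(\xi_i)e^{2\pi\ii x\cdot\xi_i}\,d\vec\xi,
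\qquad
\mathscr M_\sigma\vec f=\sup_{\nu\in\Z}\big|S_\sigma^\nu\vec f\,\big|.
\]
For the symbols below, each $S_\sigma^\nu$ extends continuously to $L^2\times\cdots\times L^2$.

\begin{thm}[\cite{GHHP}]\label{conv2}
Let $a>\frac{(m-1)n}2$, and let $\sigma\in C^\infty(\R^{mn})$ satisfy $|\partial^\alpha\sigma(\vec\xi\,)|\lesssim|\vec\xi\,|^{-a}$ for $|\alpha|\le\lfloor\frac{(m-1)n}2\rfloor+1$. If $f_1,\dots,f_m\in L^2(\R^n)$, then $S^\nu_\sigma\vec f$ tends a.e.\ to $\sigma(0)f_1\cdots f_m$ as $\nu\to-\infty$, and to $\sigma(\infty)f_1\cdots f_m=0$ as $\nu\to\infty$.
\end{thm}

\begin{thm}[\cite{GHHP}]\label{max2}
Under the hypotheses of Theorem~\ref{conv2},
\[
\big\|\mathscr M_\sigma\vec f\,\big\|_{L^{2/m}}\lesssim\prod_{i=1}^m\|f_i\|_{L^2}.
\]
\end{thm}

The convergence theorems follow from the maximal ones in the usual way. Let $S_t$ denote either family and $S_*$ its maximal operator. For $g_i\in C_c^\infty(\R^n)$, the functions $S_t\vec g$ converge everywhere. For $\LL_\Om^{(\epsilon)}$ this follows from $\int\Om=0$ and $\prod g_i(x-y_i)-\prod g_i(x)=O(|\vec y\,|)$, and for $S_\sigma^\nu$ from dominated convergence. Consequently
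\[
\limsup_{t,t'}\big|S_t\vec f-S_{t'}\vec f\,\big|\le2\sum_{i=1}^mS_*(g_1,\dots,g_{i-1},f_i-g_i,f_{i+1},\dots,f_m),
\]
and the right side tends to $0$ in $L^{2/m}$ as $g_i\to f_i$ in $L^2$. The same telescoping, applied to $S^\nu_\sigma\vec f-cf_1\cdots f_m$ with $c=\sigma(0)$ or $c=0$, identifies the limits in Theorem~\ref{conv2}. So only Theorems~\ref{max1} and~\ref{max2} need proof.

The argument in \cite{GHHP} splits the kernel in both space and frequency. It uses the Coifman--Meyer theorem and a multilinear Cotlar inequality for the low frequencies, and wavelet estimates from \cite{Initial} and the Hardy space $H^{2/m}$ for the high ones. A separate interpolation argument handles the sharp cutoff. Park \cite{Park} builds on these estimates to reach the optimal open range of exponents. For $m=2$, Bhojak and Shrivastava \cite{BS} replace the wavelets by local Fourier series, which they combine with shifted square functions and interpolation. Cen \cite{Cen} uses local Fourier estimates and averaged square functions to treat $\Om\in L\log L$ when the target is $L^p$ with $p\ge1$. Multi-scale methods for sparse bounds are developed by Cao, Du, and Yabuta \cite{CDY}. These later papers cover exponents and kernels that we do not consider.

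Our proof makes no frequency decomposition of the kernel and uses no multilinear Calder\'on--Zygmund or Hardy space theory. On a dyadic cube at the scale of the kernel, we write each input as its mean plus an oscillation. The term without oscillations vanishes. Terms with two or more oscillations are absolutely summable over all cubes. A term with exactly one is a \emph{linear} convolution multiplied by dyadic means, and it is summed by parts. This bounds the maximal operator pointwise by products of $L^2$ and $L^1$ functions, so the exponent $2/m$ enters only through H\"older's inequality. The sharp cutoff and the multiplier theorem come from the same proposition.

Several ingredients are borrowed. The use of a convolution inequality on the frequency side, together with local $L^2$ norms, is close to the work of Kato, Miyachi, and Tomita \cite{KMT}; the exponent in Lemma~\ref{young} is the one found in \cite{GHS,Initial}. Single-scale smoothing inequalities are also the starting point of \cite{CZ,BS}. The linear Fourier estimates are those of Duoandikoetxea and Rubio de Francia \cite{DR}, and the comparison of convolutions with dyadic martingales appears in Jones, Seeger, and Wright \cite{JSW}. Writing a sequence as martingale differences plus a telescoping term is Gordin's idea \cite{Gordin}. Dividing by an increasing predictable majorant is a classical martingale device; see Garsia \cite{Garsia}. What we contribute is the way these are combined in Section~\ref{aux}.

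\section{Preliminary material}

Write $\jb\xi=(1+|\xi|^2)^{1/2}$ and $\|u\|_{H^t}=\|\jb\cdot^t\wh u\|_{L^2}$, and let $\MM$ be the Hardy--Littlewood maximal operator over cubes. Set
\[
s=\frac{2m}{m-1},\qquad\text{so that}\qquad s'=\frac{2m}{m+1}.
\]
For $k\in L^1(\R^{mn})$ and $j\in\Z$, define
\[
T^k_j\vec f\,(x)=\int_{\R^{mn}}k(\vec y\,)\prod_{i=1}^mf_i(x-2^{-j}y_i)\,d\vec y,\qquad T^k=T^k_0.
\]
We begin with the estimate at a single scale.

\begin{lm}\label{young}
For $\delta\ge0$ and $u_1,\dots,u_m\in L^2\cap L^\infty$,
\[
\|T^k\vec u\,\|_{L^2}\le\big\|\jb{\vec\xi\,}^{m\delta}\,\wh k\big\|_{L^s}\prod_{i=1}^m\|u_i\|_{H^{-\delta}}.
\]
\end{lm}

\begin{proof}
First let $u_1,\dots,u_m,g$ be Schwartz functions. Put $v_i=\jb\cdot^{-\delta}|\wh{u_i}|$, $v_0=|\wh g(-\,\cdot)|$, and $W(\vec\xi\,)=v_0(\xi_1+\dots+\xi_m)\,v_1(\xi_1)\cdots v_m(\xi_m)$. Since $\jb{\xi_i}\le\jb{\vec\xi\,}$,
\[
\Big|\int (T^k\vec u\,)\,g\Big|\le\int\jb{\vec\xi\,}^{m\delta}|\wh k|\,W\le\big\|\jb{\vec\xi\,}^{m\delta}\,\wh k\big\|_{L^s}\|W\|_{L^{s'}}.
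\]
By Young's inequality, the convolution of $m$ functions in $L^{(m+1)/m}$ lies in $L^{m+1}$. Hence
\[
\|W\|_{L^{s'}}^{s'}=\int v_0^{s'}\,\big(v_1^{s'}*\dots*v_m^{s'}\big)\le\prod_{i=0}^m\|v_i^{s'}\|_{L^{(m+1)/m}}=\prod_{i=0}^m\|v_i\|_{L^2}^{s'},
\]
and the claim follows by duality. For general $u_i$, approximate by Schwartz functions boundedly, a.e., and in $L^2$, and use Fatou's lemma.
\end{proof}

From now on $0<\delta<\frac12$, and implicit constants may depend on $m,n,\delta$. On $\R^n$ let
\[
w(\xi)=\min(|\xi|,|\xi|^{-\delta}),\qquad\text{so that}\qquad\sum_{j\in\Z}w(2^{-j}\xi)\lesssim1.
\]
Let $Q_0=[0,1)^n$, and let $\DD_j$ be the set of dyadic cubes $Q=x_Q+2^{-j}Q_0$ of side $2^{-j}$. We write $E_Qf$ for the mean of $f$ on $Q$, and
\[
E_jf=\sum_{Q\in\DD_j}(E_Qf)\one_Q,\qquad\Delta_j=E_{j+1}-E_j.
\]
Orthogonality gives $\sum_j\|\Delta_jf\|_{L^2}^2\le\|f\|_{L^2}^2$. For a kernel $\kappa$ on $\R^n$ we put $\kappa_j=2^{jn}\kappa(2^j\cdot)$.

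Fix $\varphi\in C_c^\infty(\R^n)$ with integral $1$ and support in $\{|x|\le1/m\}$. Fix also $\chi\in C_c^\infty(\R^n)$ equal to $1$ on $[-1,2]^n$ and supported in $5Q_0$. We measure the oscillation of $f$ near $Q\in\DD_j$ by
\[
\beta_Q(f)=\big\|\chi\,(f^Q-E_Qf)\big\|_{H^{-\delta}},\qquad\text{where } f^Q(z)=f(x_Q+2^{-j}z).
\]
Because the norm has negative order, these numbers are square summable over all scales.

\begin{lm}\label{square}
For $f\in L^2(\R^n)$ we have $\sum_{j\in\Z}\sum_{Q\in\DD_j}|Q|\,\beta_Q(f)^2\lesssim\|f\|_{L^2}^2$.
\end{lm}

\begin{proof}
It is enough to show that
\begin{equation}\label{unit}
\sum_{Q\in\DD_0}\beta_Q(f)^2\lesssim\int|\wh f(\xi)|^2w(\xi)^2\,d\xi.
\end{equation}
Indeed, by dilation the $j$th inner sum is then $\lesssim\int|\wh f(\xi)|^2w(2^{-j}\xi)^2d\xi$, and we can sum in $j$. As $\beta_Q$ is a seminorm, we may treat the parts of $\wh f$ in $\{|\xi|\le1\}$ and $\{|\xi|>1\}$ separately.

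For the first part, Poincar\'e's inequality gives $\beta_Q(f)\lesssim\|\nabla f\|_{L^2(5Q)}$, and \eqref{unit} follows. For the second, note that $\one_{Q_0}\in H^\delta$ since $\delta<\frac12$. Thus $|E_Qf|=|\int\chi f^Q\one_{Q_0}|\lesssim\|\chi f^Q\|_{H^{-\delta}}$, and
\[
\sum_{Q\in\DD_0}\beta_Q(f)^2\lesssim\sum_{Q\in\DD_0}\|\chi f^Q\|_{H^{-\delta}}^2\lesssim\|f\|_{H^{-\delta}}^2.
\]
The last step is the standard localization of Sobolev norms. It is dual to the case $t=\delta$ of $\|\sum_{v\in\Z^n}(\chi g_v)(\cdot-v)\|_{H^t}^2\lesssim\sum_v\|g_v\|_{H^t}^2$, which holds for $t=0,1$ by bounded overlap, and in between by interpolation.
\end{proof}

Next we compare a linear singular integral with a martingale.

\begin{lm}\label{linear}
Let $\kappa\in L^1(\R^n)$ satisfy $|\wh\kappa|\lesssim w$, let $f\in L^2(\R^n)$, and let $I\subset\Z$ be finite. There are functions $F$ and $R_j$, $j\in\Z$, such that
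\[
\kappa_j*f=\Delta_jF+R_{j+1}-R_j\quad(j\in I),\qquad\|F\|_{L^2}^2+\sum_{j\in\Z}\|R_j\|_{L^2}^2\lesssim\|f\|_{L^2}^2,
\]
with a constant independent of $I$.
\end{lm}

\begin{proof}
Take $F=\sum_{l\in I}\kappa_l*f$ and
\[
R_j=\sum_{l\in I,\,l<j}\kappa_l*f-E_jF=\Big(\sum_{l\in I,\,l<j}\kappa_l*f-\varphi_j*F\Big)+(\varphi_j*F-E_jF).
\]
The identity is immediate, and $\|F\|_{L^2}\lesssim\|f\|_{L^2}$ by Plancherel's theorem. With $\eta=2^{-j}\xi$, the first bracket has Fourier transform $\wh f(\xi)$ times
\[
(1-\wh\varphi(\eta))\sum_{l\in I,\,l<j}\wh\kappa(2^{j-l}\eta)-\wh\varphi(\eta)\sum_{l\in I,\,l\ge j}\wh\kappa(2^{j-l}\eta).
\]
In each product one factor is $O(\min(1,|\eta|))$ and the other is $O(\min(1,|\eta|^{-\delta}))$. So this multiplier is $O(w(2^{-j}\xi))$, which is square summable in $j$. At a point $x_Q+2^{-j}z$ of $Q\in\DD_j$, the second bracket equals
\[
\int\varphi(z-y)\chi(y)\big(F^Q(y)-E_QF\big)\,dy=O(\beta_Q(F)),
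\]
and Lemma~\ref{square} applies.
\end{proof}

\section{An auxiliary proposition}\label{aux}

Both maximal theorems rest on the following passage from one scale to all scales.

\begin{prop}\label{key}
Let $k\in L^1(\R^{mn})$ be supported in the closed unit ball, and suppose that
\begin{equation}\label{H}
\|T^k\vec u\,\|_{L^1(Q_0)}\le A\prod_{i=1}^m\|u_i\|_{H^{-\delta}}\qquad\text{for all }u_i\in L^2\cap L^\infty.
\end{equation}
Let $f_1,\dots,f_m\in L^2\cap L^\infty$.
\begin{enumerate}
\item[(a)] If $\int k=0$, then
$\displaystyle\Big\|\sup_{N'<N}\Big|\sum_{N'\le j<N}T^k_j\vec f\,\Big|\Big\|_{L^{2/m}}\lesssim A\prod_{i=1}^m\|f_i\|_{L^2}$.
\item[(b)] Whatever the value of $\int k$,
$\displaystyle\Big\|\sup_{j\in\Z}\big|T^k_j\vec f\,\big|\Big\|_{L^{2/m}}\lesssim A\prod_{i=1}^m\|f_i\|_{L^2}$.
\end{enumerate}
\end{prop}

By Lemma~\ref{young}, condition \eqref{H} holds with $A=\|\jb{\vec\xi\,}^{m\delta}\,\wh k\|_{L^s}$.

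\begin{proof}
We start with (a), normalizing $A=1$ and $\|f_i\|_{L^2}=1$. For dyadic cubes $Q$ set
\[
\beta_Q=\max_i\beta_Q(f_i),\qquad\gamma_Q=\beta_Q+\max_i|E_Qf_i|,\qquad G(x)=\sup_{Q\ni x}\gamma_Q.
\]
Since $G\le(\sum_Q\beta_Q^2\one_Q)^{1/2}+\sum_i\MM f_i$, Lemma~\ref{square} gives $\|G\|_{L^2}\lesssim1$. Fix integers $J<J'$. We will find $U,V\ge0$ such that
\begin{equation}\label{goal}
\max_{J<N\le J'}\Big|\sum_{j=J}^{N-1}T_j^k\vec f\,\Big|\le G^{m-1}U+G^{m-2}V,\qquad\|U\|_{L^2}+\|V\|_{L^1}\lesssim1,
\end{equation}
with a constant independent of $J,J'$. By H\"older's inequality the right side has $L^{2/m}$ quasi-norm $\lesssim1$. Every block of scales in $[J,J')$ is a difference of two initial blocks, so (a) then follows by monotone convergence.

\smallskip
\noindent\emph{Step 1: subtracting the means.}
Let $\kappa^i\in L^1(\R^n)$ be obtained by integrating $k$ in all variables except $y_i$. Let $Q\in\DD_j$ and $x=x_Q+2^{-j}z$ with $z\in Q_0$. By the support of $k$,
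\[
T_j^k\vec f\,(x)=T^k(\chi f_1^Q,\dots,\chi f_m^Q)(z).
\]
Insert $\chi f_i^Q=(E_Qf_i)\chi+g_i$, where $\|g_i\|_{H^{-\delta}}=\beta_Q(f_i)$, and expand. Since $\int k=0$, the term containing no $g_i$ vanishes, and the term containing $g_i$ alone equals $(\kappa^i_j*f_i)(x)\prod_{l\ne i}E_Qf_l$. By \eqref{H}, each remaining term has $L^1(Q_0)$ norm $\lesssim\beta_Q^2\gamma_Q^{m-2}$. Therefore
\begin{equation}\label{expand}
T_j^k\vec f=\sum_{i=1}^m(\kappa_j^i*f_i)\prod_{l\ne i}E_jf_l+r_j,
\end{equation}
where on each $Q\in\DD_j$ we can write $r_j=\gamma_Q^{m-2}h_j$ with $\int_Q|h_j|\lesssim|Q|\beta_Q^2$. It follows that
\[
\sum_j|r_j|\le G^{m-2}\sum_j|h_j|,\qquad\Big\|\sum_j|h_j|\Big\|_{L^1}\lesssim\sum_Q|Q|\beta_Q^2\lesssim1.
\]
Thus the remainders obey \eqref{goal}.

\smallskip
\noindent\emph{Step 2: the linear factor.}
Fix $i$ and put $e_\xi(z)=e^{2\pi\ii z\cdot\xi}$. Take $u_l=\chi$ for $l\ne i$, and take $u_i$ to be either $\chi e_\xi$ or $\chi(e_\xi-1)$. In both cases $T^k\vec u=\wh{\kappa^i}(\xi)e_\xi$ on $Q_0$. As $\|\chi e_\xi\|_{H^{-\delta}}\lesssim\jb\xi^{-\delta}$ and $\|\chi(e_\xi-1)\|_{L^2}\lesssim|\xi|$, condition \eqref{H} gives $|\wh{\kappa^i}|\lesssim w$.

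Apply Lemma~\ref{linear} to $\kappa^i$, $f_i$, and $I=\{J,\dots,J'-1\}$. With $b_j=\prod_{l\ne i}E_jf_l$, the $i$th term in \eqref{expand} becomes
\[
b_j(R_{j+1}-R_j)+b_j\Delta_jF.
\]
We will use that $|b_j|\le G^{m-1}$ and $|b_{j+1}-b_j|\le G^{m-2}\sum_l|\Delta_jf_l|$.

\smallskip
\noindent\emph{Step 3: two summations by parts.}
First,
\begin{align*}
\Big|\sum_{j=J}^{N-1}b_j(R_{j+1}-R_j)\Big|
&=\Big|b_NR_N-b_JR_J-\sum_{j=J}^{N-1}(b_{j+1}-b_j)R_{j+1}\Big|\\
&\le2G^{m-1}\Big(\sum_j|R_j|^2\Big)^{1/2}+G^{m-2}\sum_{l=1}^m\sum_j|\Delta_jf_l|\,|R_{j+1}|.
\end{align*}
This has the form \eqref{goal}, by Lemma~\ref{linear} and the Cauchy--Schwarz inequality.

For the other sum let
\[
B_j=\max_{J\le l\le j}|b_l|,\qquad X_N=\sum_{j=J}^{N-1}\frac{b_j}{B_j}\,\Delta_jF,
\]
with $0/0=0$ and $X_J=0$. The quotient $b_j/B_j$ is constant on the cubes of $\DD_j$ and has modulus at most $1$. So the summands are martingale differences, $X_N=E_NX_{J'}$ for $J\le N\le J'$, and $\|X_{J'}\|_{L^2}\le\|F\|_{L^2}\lesssim1$. Since $B_j$ is nondecreasing and at most $G^{m-1}$,
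\[
\Big|\sum_{j=J}^{N-1}b_j\Delta_jF\Big|=\Big|B_NX_N-\sum_{j=J}^{N-1}(B_{j+1}-B_j)X_{j+1}\Big|\le2G^{m-1}\MM X_{J'}.
\]
This also has the form \eqref{goal}, and (a) is proved.

\smallskip
For (b), put $c=\int k$. Taking every $u_i=\chi$ in \eqref{H} shows that $|c|\lesssim A$. By Lemma~\ref{young}, the kernel $k_\circ=k-c\,\varphi\otimes\dots\otimes\varphi$ satisfies \eqref{H} with constant $O(A)$, and its integral is zero. Now
\[
|T^k_j\vec f\,|\lesssim|T_j^{k_\circ}\vec f\,|+A\prod_{i=1}^m\MM f_i,
\]
so (b) follows from (a) and H\"older's inequality.
\end{proof}

\section{Proof of Theorem \ref{max1}}\label{rough}

We may assume that $q\le2$ and $\|\Om\|_{L^q}=1$. The hypothesis on $q$ says that $q'<s$. Let
\[
k=K\,\one_{\{1/2<|\vec y\,|\le1\}}.
\]
Then $\int k=0$, and $T_j^k$ is the operator given by the part of $K$ in $\{2^{-j-1}<|\vec y\,|\le2^{-j}\}$.

We check \eqref{H}. Put $\tau=1/(2q')$. An integration by parts gives
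\[
\Big|\int_{1/2}^1e^{-2\pi\ii rt}\,\frac{dr}r\Big|\lesssim\min(1,|t|^{-1})\le|t|^{-\tau}.
\]
Polar coordinates and H\"older's inequality now yield, as in \cite{DR},
\[
|\wh k(\vec\xi\,)|\lesssim\int_{\Sp}|\Om(\theta)|\,|\theta\cdot\vec\xi\,|^{-\tau}\,d\theta\lesssim|\vec\xi\,|^{-\tau}.
\]
Also $|\wh k|\lesssim1$, and $\|\wh k\|_{L^{q'}}\lesssim1$ by the Hausdorff--Young inequality. Define $\delta\in(0,\frac12)$ by $m\delta s=\tau(s-q')$. Then
\[
\int\jb{\vec\xi\,}^{m\delta s}|\wh k|^s=\int\big(\jb{\vec\xi\,}^{\tau}|\wh k|\big)^{s-q'}|\wh k|^{q'}\lesssim1.
\]
Thus $k$ satisfies \eqref{H} with $A\lesssim1$. So does $|k|$, because this computation did not use the cancellation of $\Om$.

Write $|\vec f\,|=(|f_1|,\dots,|f_m|)$. Lemma~\ref{young}, dilation, and monotone convergence give
\[
\big\|T_j^{|k|}|\vec f\,|\big\|_{L^2}\lesssim2^{jn(m-1)/2}\prod_{i=1}^m\|f_i\|_{L^2}
\]
for all $f_i\in L^2$. This is summable as $j\to-\infty$, which proves the assertion about absolute convergence.

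If $2^{-N-1}<\epsilon\le2^{-N}$, then
\begin{equation}\label{cut}
\big|\LL_\Om^{(\epsilon)}\vec f\,\big|\le\Big|\sum_{j<N}T_j^k\vec f\,\Big|+T_N^{|k|}|\vec f\,|.
\end{equation}
For $f_i\in L^2\cap L^\infty$, parts (a) and (b) of Proposition~\ref{key} control the suprema in $N$ of these two terms, and \eqref{main} follows. For general $f_i\in L^2$, apply this to $f_i\one_{\{|f_i|\le t\}}$ and let $t\to\infty$, using dominated convergence in $\vec y$ and Fatou's lemma in $x$. \qed

\section{Proof of Theorem \ref{max2}}

Let $M=\lfloor\frac{(m-1)n}2\rfloor+1$. Since $\sigma$ is smooth,
\begin{equation}\label{decay}
|\partial^\alpha\sigma(\vec\xi\,)|\lesssim\jb{\vec\xi\,}^{-a},\qquad|\alpha|\le M.
\end{equation}
As $mn/s=(m-1)n/2$, we can choose $\delta\in(0,\frac12)$ with $m\delta+mn/s<\min(a,M)$. Fix $\Theta\in C_c^\infty(\R^{mn})$ supported in the unit ball and equal to $1$ near the origin.

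Suppose first that the $f_i$ are Schwartz functions. The symbols $\sigma\,\Theta(\cdot/R)$, $R\ge1$, satisfy \eqref{decay} uniformly, and for each $\nu$ the corresponding operators converge pointwise to $S_\sigma^\nu\vec f$ as $R\to\infty$. By Fatou's lemma we may therefore assume that $\sigma$ has compact support, so that $\sigma^\vee$ is a Schwartz function.

Put $\Psi_0=\Theta$ and $\Psi_\mu=\Theta-\Theta(2\,\cdot)$ for $\mu\ge1$. Then $\sum_{\mu\ge0}\Psi_\mu(2^{-\mu}\vec y\,)=1$. The kernels
\[
k_\mu(\vec y\,)=2^{\mu mn}\sigma^\vee(2^\mu\vec y\,)\Psi_\mu(\vec y\,)
\]
are supported in the unit ball, and
\[
S_\sigma^\nu\vec f=\sum_{\mu\ge0}T^{k_\mu}_{-\nu-\mu}\vec f,\qquad
\wh{k_\mu}(\vec\xi\,)=\int\sigma\big(2^{-\mu}(\vec\xi-\vec\eta\,)\big)\wh{\Psi_\mu}(\vec\eta\,)\,d\vec\eta.
\]
For $\mu\ge1$ all moments of $\wh{\Psi_\mu}$ vanish, so we may subtract from $\sigma$ its Taylor polynomial of degree $M-1$ at $2^{-\mu}\vec\xi$. By \eqref{decay} the remainder is $O(2^{-\mu M}\jb{\vec\eta\,}^{M+a}\jb{2^{-\mu}\vec\xi\,}^{-a})$. Hence
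\[
|\wh{k_\mu}(\vec\xi\,)|\lesssim2^{-\mu M}\jb{2^{-\mu}\vec\xi\,}^{-a},
\]
and for $\mu=0$ the same bound follows directly from \eqref{decay}. Using $\jb{\vec\xi\,}\le2^\mu\jb{2^{-\mu}\vec\xi\,}$ and $(a-m\delta)s>mn$, we obtain
\[
\big\|\jb{\vec\xi\,}^{m\delta}\,\wh{k_\mu}\big\|_{L^s}\lesssim2^{-\mu(M-m\delta-mn/s)}.
\]
Apply Proposition~\ref{key}(b) to each $k_\mu$. The constants decay geometrically and $\|\cdot\|_{L^{2/m}}^{2/m}$ is subadditive, so the theorem follows for Schwartz functions.

Finally, $\sigma\in L^s$, so the computation in Lemma~\ref{young} with $\delta=0$ shows that each $S_\sigma^\nu$ extends continuously to a map $L^2\times\cdots\times L^2\to L^2$. The estimate passes to this extension for maxima over finitely many $\nu$, and then for $\mathscr M_\sigma$ by monotone convergence. \qed

\section{Concluding remarks}

Park \cite{Park} showed that \eqref{main} holds for Schwartz functions in the larger range $q>q_0=2(m-1)/m$. Since \eqref{H} asks only for an $L^1$ bound, this too follows from Proposition~\ref{key}, at the cost of one interpolation.

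Let $k$ be as in Section~\ref{rough}, with no cancellation assumed, and set
\[
\widetilde k(z_1,\dots,z_{m-1})=\int_{\R^n}|k(z_1+y,\dots,z_{m-1}+y,y)|\,dy.
\]
Minkowski's inequality gives $\|\widetilde k\|_{L^{q_0}}\lesssim\|\Om\|_{L^{q_0}}$. After a change of variables,
\[
\|T^k\vec u\,\|_{L^1}\le\int|u_m|\;T^{\widetilde k}(|u_1|,\dots,|u_{m-1}|)\lesssim\|\Om\|_{L^{q_0}}\prod_{i=1}^m\|u_i\|_{L^2}.
\]
Here we used the Hausdorff--Young inequality and Lemma~\ref{young} with $\delta=0$ and $m-1$ inputs, for which the exponent $s$ becomes $q_0'$. (With one input the lemma is Plancherel's theorem.) So the $(m+1)$-linear map $(\Om,\vec u\,)\mapsto T^k\vec u\in L^1(Q_0)$ is bounded on $L^{q_0}\times(L^2)^m$. By Section~\ref{rough} it is also bounded on $L^2\times(H^{-\delta})^m$ for some $\delta\in(0,\frac12)$. Multilinear complex interpolation \cite[Theorem 4.4.1]{BL} makes it bounded on $L^q\times(H^{-\theta\delta})^m$, where $1/q=(1-\theta)/q_0+\theta/2$ and $0<\theta<1$. This is \eqref{H} for both $k$ and $|k|$, and \eqref{cut} completes the argument as before.

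We have kept to inputs in $L^2$, where every step reduces to orthogonality. The method as presented says nothing about the other Lebesgue exponents in \cite{Park,BS}, the endpoint results in \cite{Cen}, or non-lacunary dilations of $\sigma$.

\end{document}
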